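\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Stable Manifold Theorem}
\newtheorem*{thmb}{Center Manifold Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\qand}{\quad\text{and}\quad}

\title[A Short Construction of Regular Charts]{A Short Construction of Regular Charts for Surface Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crovisier, Lyubich, Pujals and Yang showed that along a regular orbit, finite or infinite, a surface diffeomorphism becomes an almost linear skew product in charts of explicit size and smooth norm. We give a short proof of this theorem. It rests on a diagonal rescaling and two applications of Banach's fixed point theorem in the $C^r$-norm, and uses neither invariant cones nor the $C^r$-section theorem. The stable and center manifold theorems follow. The original statement needs corrections to its hypothesis and constants, as we show by examples.
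\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pesin's theory \cite{Pe} describes the local dynamics along orbits that are typical for an invariant measure. Some problems call for the same description along one prescribed orbit, which is only known to satisfy explicit inequalities. Stable manifold theorems of this kind appear in \cite{HL} and \cite{CP}. Crovisier, Lyubich, Pujals and Yang \cite{CLPY} obtained a normal form on a full neighborhood of such an orbit, and it underlies the work on H\'enon-like renormalization in \cite{CLPY2} and \cite{Y}. Our purpose is to give an elementary proof of their result.

Let $F$ be a $C^{r+1}$-diffeomorphism of a planar domain, with $r\geq1$. Fix $\lambda,\rho,\epsilon\in(0,1)$, $L\geq1$ and $M,N\in\mathbb N\cup\{0,\infty\}$. Given a point $p_0$ and a tangent direction $E_{p_0}$, write
$$
p_m:=F^m(p_0),\quad E_{p_m}:=DF^m(E_{p_0}),\quad
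B_m:=\|DF^m|_{E_{p_0}}\|,\quad R_m:=\frac{B_m^2}{\Jac_{p_0}F^m}.
$$
We call $p_0$ {\it $(M,N)$-times regular along $E_{p_0}$} if for $-M\leq m\leq N$,
\begin{equation}\label{reg}
L^{-1}\lambda^{\epsilon|m|}\leq\frac{B_m}{\lambda^m}\leq L\lambda^{-\epsilon|m|}
\qand
L^{-1}\rho^{\epsilon|m|}\leq\frac{R_m}{\rho^m}\leq L\rho^{-\epsilon|m|}.
\end{equation}
These are the conditions (5.1)--(5.4) of \cite{CLPY}. Put $\epsilon_m:=\epsilon$ for $m\geq0$ and $\epsilon_m:=-\epsilon$ for $m<0$, and let
\begin{equation}\label{mult}
\Lambda_m:=\begin{bmatrix}\alpha_m&0\\0&\beta_m\end{bmatrix},\qquad
\alpha_m:=\frac{\lambda^{1-\epsilon_m}}{\rho^{1+3\epsilon_m}},\qquad
\beta_m:=\frac{\lambda^{1-\epsilon_m}}{\rho^{2\epsilon_m}}.
\end{equation}

The main result is Theorem~\ref{main}, the {\it Q-linearization} theorem \cite[Theorem 6.1]{CLPY}. We assume that $\beta_m<\alpha_m^r$ and $\beta_m\alpha_m^{r-1}<1$ for all $m\in\mathbb Z$, that is,
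\begin{equation}\label{hyp}
\frac{\rho^{r-\epsilon(3r-2)}}{\lambda^{(1+\epsilon)(r-1)}}<1
\qand
\frac{\lambda^{(1-\epsilon)r}}{\rho^{r-1+\epsilon(3r-1)}}<1.
\end{equation}
The theorem provides $C^r$-charts on slowly shrinking neighborhoods of the points $p_m$. In these charts, $F$ is $C^r$-close to $\Lambda_m$ and preserves both the vertical foliation and the horizontal axis. It has two consequences, stated precisely in Theorems~\ref{stable} and~\ref{center}.

\begin{thma}
Assume \eqref{hyp}, $\lambda^{1-5\epsilon}<\rho^{8\epsilon}$ and $\rho^{1-\epsilon}<\lambda^{2\epsilon}$. If $N=\infty$, the strong stable set of $p_0$ is a $C^{r+1}$-curve tangent to $E_{p_0}$, with uniformly bounded local geometry.
\end{thma}

\begin{thmb}
Assume $\rho=\lambda$ and $\epsilon<1/(11r+2)$. If $M=\infty$, there is a $C^r$ center curve through $p_0$, transverse to $E_{p_0}$ and with uniformly bounded geometry. All center curves have the same $r$-jet at $p_0$.
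\end{thmb}

\begin{rem}\label{printed}
Theorem 6.1 of \cite{CLPY} is not correct exactly as printed. Our statement departs from it in three places.
\begin{enumerate}[a)]
\item The printed hypothesis is
\begin{equation}\label{old}
\rho^{(r+1)-\epsilon(r+3)}<\lambda^{(1+\epsilon)r}
\qand
\lambda^{(1-\epsilon)(r+1)}<\rho^{r+\epsilon(2-r)}.
\end{equation}
It implies \eqref{hyp} when $\epsilon\leq1/(4r^2-1)$, but it is not sufficient in general. Its only role in \cite{CLPY} is to invoke Propositions 4.1 and 4.2 there. These require $\beta_m<1$, $\beta_m<\alpha_m^r$ and $\beta_m\alpha_m^r<1$, which imply \eqref{hyp}. So we cover every case to which the original argument applies. Beyond the counterexample in Appendix~\ref{app}, we make no claim about parameters that satisfy \eqref{old} but not \eqref{hyp}.
\item The factor $L^3$ in the bounds for the charts is too small. We obtain $L^6$, which we do not claim to be optimal. The exponential rates in $m$ are unchanged.
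\item The linear part $\Lambda_m$ need not be bounded by $\|DF\|_{C^r}$. We bound the difference from $\Lambda_m$ instead, by an arbitrarily small constant.
\end{enumerate}
Appendix~\ref{app} shows that a change is needed in each place.
\end{rem}

The proof in \cite{CLPY} diagonalizes the derivative by means of invariant cones. It then quotes the graph transform method and the $C^r$-section theorem \cite{HPS,Sh} for a horizontal curve and for a vertical direction field, and rectifies both. We instead construct the direction field \emph{first}, and look for the curve only after the field has been rectified. In this order, the unknown of each invariance equation is precomposed with a map that is already known. Moreover, the rectified map has one extra derivative in the vertical direction. As a result, both equations are contractions in the $C^r$-norm itself, and no separate argument for smoothness is needed. The diagonalization also disappears: the off-diagonal entry is treated as part of the perturbation, and is removed when the curve is straightened.

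Several ingredients are known. The rescaling factors are those of \cite{CLPY} up to constants. Shrinking an off-diagonal entry by a diagonal conjugacy is classical, and the equation for the direction field is the usual one \cite{HPS}. Contraction in a smooth norm is familiar from conjugacy problems: see \cite{St,CFL}, and \cite{BR,T} for non-stationary versions. Our contribution is the arrangement described above. Besides calculus and Banach's theorem, we use only the smooth dependence of solutions of a differential equation on initial conditions.

\section{Straightening of Almost Linear Maps}\label{sec.almost}

In this section, we conjugate small perturbations of the maps $\Lambda_m$ to skew products that preserve the horizontal axis.

Assume \eqref{hyp}. Treating the cases $\alpha_m\geq1$ and $\alpha_m<1$ separately, we find that $\beta_m<\min\{1,\alpha_m\}$ and
\begin{equation}\label{rates}
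\frac{\beta_m}{\alpha_m}\max\{1,\alpha_m\}^r<1
\qand
\beta_m\max\{1,\alpha_m^{-1}\}^r<1.
\end{equation}
These inequalities are uniform in $m$, since $\Lambda_m$ takes only two values. We use the norms
$$
\|\phi\|_{C^k}:=\sum_{j=0}^k\frac1{j!}\sup\|D^j\phi\|,
$$
for which Leibniz's rule gives $\|\phi\psi\|_{C^k}\leq\|\phi\|_{C^k}\|\psi\|_{C^k}$.

For $m\in\mathbb Z$, let $G_m:(\R^2,0)\to(\R^2,0)$ be a $C^{r+1}$-map such that
\begin{equation}\label{almost}
\|G_m-\Lambda_m\|_{C^{r+1}}\leq\delta
\qand
D_0G_m=\begin{bmatrix}\alpha_m&0\\ \ast&\beta_m\end{bmatrix}.
\end{equation}
Throughout the section, $\delta$ is small in terms of $r,\lambda,\rho,\epsilon$. The symbol $O(\delta)$ denotes a number or a $C^r$-map whose \emph{$C^r$-norm} is at most $C\delta$, where $C$ depends only on these four parameters. Let $S_t:=\R\times[-t,t]$, and fix a smooth function $\chi$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

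\subsection{Compositions and fixed points}

\begin{lem}\label{comp}
Let $\phi$ and $T$ be $C^r$-maps such that $\phi\circ T$ is defined.
\begin{enumerate}[i)]
\item We have $\|\phi\circ T\|_{C^r}\leq C\|\phi\|_{C^r}$, where $C$ depends only on $r$ and a bound for $\|DT\|_{C^{r-1}}$.
\item If $T=\Lambda+O(\delta)$ for a fixed linear map $\Lambda$, then
$$
\|\phi\circ T\|_{C^r}\leq\big(\max\{1,\|\Lambda\|\}^r+O(\delta)\big)\|\phi\|_{C^r}.
$$
\item If also $T'=\Lambda'+O(\delta)$, then $T'\circ T=\Lambda'\Lambda+O(\delta)$. If $T$ and $\Lambda$ are invertible, then $T^{-1}=\Lambda^{-1}+O(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the chain rule, $D^j(\phi\circ T)$ is $(D^j\phi\circ T)[DT,\ldots,DT]$ plus a fixed number of other terms. Each of them is linear in a derivative of $\phi$ and contains a derivative of $T$ of order at least two. This gives i) and ii). For iii), apply i) to the identities
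$$
T'\circ T-\Lambda'\Lambda=(T'-\Lambda')\circ T+\Lambda'(T-\Lambda),\qquad
T^{-1}-\Lambda^{-1}=-\Lambda^{-1}(T-\Lambda)\circ T^{-1}.
$$
The derivatives of $T^{-1}$ are bounded because $DT^{-1}=(DT)^{-1}\circ T^{-1}$.
\end{proof}

For $n\in\{1,2\}$, let $\mathcal X_n$ be the Banach space of sequences $(\phi_m)_{m\in\mathbb Z}$ of $C^r$-functions $(\R^n,0)\to(\R,0)$ with finite norm $\sup_m\|\phi_m\|_{C^r}$. Suppose that a map $\cT$ from the closed unit ball of $\mathcal X_n$ to $\mathcal X_n$ has a Lipschitz constant less than $1$ and independent of $\delta$, and that $\cT(0)=O(\delta)$. Then $\cT$ preserves the ball, and Banach's theorem gives a fixed point, which is $O(\delta)$. We use this twice.

\subsection{The vertical foliation}

\begin{prop}[Vertical direction field]\label{field}
There are functions $\xi_m=O(\delta)$ and $q_m=\beta_m+O(\delta)$ on $\R^2$ such that $\xi_m(0)=0$ and
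\begin{equation}\label{inv}
DG_m\cdot(\xi_m,1)=q_m\cdot(\xi_{m+1}\circ G_m,\,1).
\end{equation}
\end{prop}

\begin{proof}
Let $u_{ij}=O(\delta)$ be the entries of $DG_m-\Lambda_m$, and write $\xi_m^+:=\xi_{m+1}\circ G_m$. The second component of \eqref{inv} defines $q_m:=\beta_m+u_{21}\xi_m+u_{22}$. The first then reads $\xi=\cT(\xi)$, where
$$
\cT(\xi)_m:=\frac{\beta_m}{\alpha_m}\xi_m^+
+\frac1{\alpha_m}\Big((u_{21}\xi_m+u_{22})\xi_m^+-u_{11}\xi_m-u_{12}\Big).
$$
Since $u_{12}(0)=0$, this defines a map on $\mathcal X_2$. By Lemma~\ref{comp} ii) and the product inequality, its Lipschitz constant on the unit ball is at most
$$
\max_m\frac{\beta_m}{\alpha_m}\max\{1,\alpha_m\}^r+O(\delta).
$$
Also $\cT(0)=O(\delta)$. By \eqref{rates}, there is a fixed point $\xi=O(\delta)$.
\end{proof}

\begin{prop}[Rectification]\label{rect}
There are $C^r$-diffeomorphisms $\Psi_m=\Id+O(\delta)$ of $(S_3,0)$ that preserve each horizontal line, with $D_0\Psi_m=\Id$ and $\partial_y\Psi_m=(0,1)+O(\delta)$, such that on $S_3$,
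$$
\hat G_m(x,y):=\Psi_{m+1}^{-1}\circ G_m\circ\Psi_m(x,y)=(f_m(x),\hat e_m(x,y)).
$$
Moreover, $\hat G_m=\Lambda_m+O(\delta)$ and
\begin{equation}\label{gain}
\partial_y\hat e_m=\beta_m+O(\delta).
\end{equation}
\end{prop}

Note that \eqref{gain} controls $r$ derivatives of $\partial_y\hat e_m$, although $\hat G_m$ is only $C^r$.

\begin{proof}
Let $\Psi_m(x,y):=(\psi_m(x,y),y)$, where
$$
\partial_y\psi_m=\xi_m(\psi_m,y)\qand\psi_m(x,0)=x.
$$
Since $\|\xi_m\|_{C^r}\leq1$, smooth dependence on initial conditions shows that $\Psi_m$ is a $C^r$-diffeomorphism of $S_3$, with $\|D\Psi_m\|_{C^{r-1}}$ bounded in terms of $r$. Hence $\partial_y\psi_m=\xi_m\circ\Psi_m=O(\delta)$, and integration in $y$ gives $\Psi_m=\Id+O(\delta)$. As $\xi_m(0)=0$, we have $D_0\Psi_m=\Id$.

Since $\beta_m<1$, we have $G_m(S_3)\subset S_3$. So $\hat G_m$ is defined, and it equals $\Lambda_m+O(\delta)$ by Lemma~\ref{comp} iii). The map $\Psi_m$ sends the vector field $(0,1)$ to $(\xi_m,1)$. Thus \eqref{inv} becomes
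$$
\partial_y\hat G_m=(0,\,q_m\circ\Psi_m).
$$
This gives both the skew-product form and \eqref{gain}.
\end{proof}

\subsection{The horizontal curve}

\begin{prop}[Horizontal graph]\label{graph}
There are functions $g_m=O(\delta)$ on $\R$ such that $g_m(0)=0$ and $g_{m+1}(f_m(x))=\hat e_m(x,g_m(x))$.
\end{prop}

\begin{proof}
The map $f_m=\alpha_m\Id+O(\delta)$ is a diffeomorphism of $(\R,0)$. On the unit ball of $\mathcal X_1$, define
$$
\cT(g)_{m+1}:=\hat e_m(\cdot,g_m)\circ f_m^{-1}.
$$
Then $\cT(0)=O(\delta)$. For $g$ and $\tilde g$ in the ball,
$$
\hat e_m(\cdot,g_m)-\hat e_m(\cdot,\tilde g_m)
=(g_m-\tilde g_m)\int_0^1\partial_y\hat e_m\big(\cdot,\,tg_m+(1-t)\tilde g_m\big)\,dt.
$$
The integral is $\beta_m+O(\delta)$ by \eqref{gain} and Lemma~\ref{comp} i). By parts ii) and iii) of that lemma, the Lipschitz constant of $\cT$ is at most
$$
\max_m\beta_m\max\{1,\alpha_m^{-1}\}^r+O(\delta).
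$$
By \eqref{rates}, there is a fixed point $g=O(\delta)$.
\end{proof}

\begin{prop}[Normal form]\label{normal}
There are $C^r$-embeddings $H_m:(S_1,0)\to(\R^2,0)$ and $C^r$-diffeomorphisms of $(\R^2,0)$ of the form
$$
F_m(x,y)=(f_m(x),\,y\,k_m(x,y))
$$
such that $F_m(S_1)\subset S_1$ and $G_m\circ H_m=H_{m+1}\circ F_m$ on $S_1$. Moreover, $H_m(S_1)\supset S_{1/2}$, and
\begin{gather*}
H_m^{\pm1}=\Id+O(\delta),\qquad \partial_yH_m=(0,1)+O(\delta),\qquad \partial_yH_m(0)=(0,1),\\
F_m=\Lambda_m+O(\delta),\qquad k_m=\beta_m+O(\delta),\qquad D_0F_m=\Lambda_m.
\end{gather*}
\end{prop}

\begin{proof}
Let $V_m(x,y):=(x,y+g_m(x))$. Then $H_m:=\Psi_m\circ V_m$ has the listed properties. On $S_2$, Proposition~\ref{graph} gives
$$
\hat G_m\circ V_m(x,y)=V_{m+1}\big(f_m(x),\,y\,\hat k_m(x,y)\big),
$$
where, by \eqref{gain},
$$
\hat k_m(x,y):=\int_0^1\partial_y\hat e_m(x,g_m(x)+ty)\,dt=\beta_m+O(\delta).
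$$
Set $k_m:=\beta_m+\chi(y)(\hat k_m-\beta_m)$ on $\R^2$. Then $0<k_m<1$, and the conjugacy holds on $S_1$. Also $F_m=\Lambda_m+O(\delta)$, so $F_m$ is a diffeomorphism. Finally, $D_0\hat G_m=D_0G_m$ gives $f_m'(0)=\alpha_m$ and $k_m(0)=\beta_m$.
\end{proof}

\section{Q-Linearization and Invariant Manifolds}

In this section, we rescale $F$ along a regular orbit so that Proposition~\ref{normal} applies. We then read off the stable and center manifolds from the axes of the resulting charts.

Let $F:\Omega\to F(\Omega)\Subset\Omega$ be a $C^{r+1}$-diffeomorphism on a domain $\Omega\subset\R^2$, with $\|DF\|_{C^r}$ and $\mu:=\|DF^{-1}\|$ finite. Let $p_0$ be $(M,N)$-times regular along $E_{p_0}$. At most one of the points $p_m$ lies outside $F(\Omega)$, so their distances to $\partial\Omega$ have a lower bound $d\in(0,1]$. Write $\B(l):=(-l,l)^2$, and put
$$
\omega:=\|DF\|\,\|DF^{-1}\|\geq1
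\qand
K_m:=\frac{L^6\omega^2\mu}{\rho^{4\epsilon|m|}\lambda^{2\epsilon|m|}}.
$$
A constant is {\it uniform} if it depends only on $r,\lambda,\rho,\epsilon,d$, a bound for $\|DF\|_{C^r}$, and the number $\eta$ below. In particular, it is independent of $L,M,N,m$ and $\mu$.

\subsection{Regular charts}

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\eta>0$. There are a uniform constant $C$ and $C^r$-charts $\Phi_m:(\cU_m,p_m)\to(\B(1),0)$, for $-M\leq m\leq N$, with the following properties. The direction $D\Phi_m(E_{p_m})$ is vertical, $\cU_m$ contains the disk of radius $(CK_m)^{-1}$ about $p_m$, and for $0\leq s<r$,
\begin{equation}\label{bounds}
\|D\Phi_m^{-1}\|_{C^{r-1}}+\|\partial_y\Phi_m^{-1}\|_{C^r}<C\rho^{2\epsilon|m|},
\qquad
\|D\Phi_m\|_{C^s}<CK_m^{s+1}.
\end{equation}
For $m<N$, the map $\Phi_{m+1}\circ F\circ\Phi_m^{-1}$ is the restriction to $\B(1)\cap F_m^{-1}(\B(1))$ of a $C^r$-diffeomorphism $F_m$ of $(\R^2,0)$ such that
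\begin{enumerate}[i)]
\item $D_0F_m=\Lambda_m$;
\item $\|DF_m-\Lambda_m\|_{C^{r-1}}<\eta$;
\item $F_m(x,y)=(f_m(x),\,y\,k_m(x,y))$, where $\|k_m-\beta_m\|_{C^r}<\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose orthonormal frames $(n_m,v_m)$ with $v_m\in E_{p_m}$, in which
$$
D_{p_m}F=\begin{bmatrix}a_m&0\\c_m&b_m\end{bmatrix}
\quad\text{with}\quad a_m,b_m>0.
$$
Then $a_m^{-1},b_m^{-1}\leq\mu$ and $|c_m|/b_m\leq\omega$. Also $B_{m+1}/B_m=b_m$ and $R_{m+1}/R_m=b_m/a_m$.

Let $\kappa\geq\max\{6/d,\|DF\|\}$ be a constant to be fixed below, and note that $\kappa\mu\geq1$. Define affine maps by $Z_m(p_m+xn_m+yv_m):=(\sigma_mx,\tau_my)$, where
$$
\tau_m:=\kappa^2\omega\mu L^3\,\frac{\lambda^{m-\epsilon|m|}}{\rho^{2\epsilon|m|}B_m}
\qand
\sigma_m:=\kappa\omega L\,\frac{R_m}{\rho^{m+\epsilon|m|}}\,\tau_m.
$$
These factors satisfy $\tau_{m+1}/\tau_m=\beta_m/b_m$ and $\sigma_{m+1}/\sigma_m=\alpha_m/a_m$. By \eqref{reg},
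\begin{equation}\label{scales}
\kappa\omega\leq\frac{\sigma_m}{\tau_m}\leq\kappa\omega L^2\rho^{-2\epsilon|m|}\leq\frac{\tau_m}{\kappa\mu}
\qand
\kappa\rho^{-2\epsilon|m|}\leq\tau_m\leq\sigma_m\leq\kappa^3K_m.
\end{equation}

Since $\tau_m\geq6/d$, the map $\check F_m:=Z_{m+1}\circ F\circ Z_m^{-1}$ is defined on $\B(4)$ for $-M\leq m<N$. It fixes $0$, and
$$
D_0\check F_m=\begin{bmatrix}\alpha_m&0\\ \check c_m&\beta_m\end{bmatrix}
\quad\text{with}\quad
|\check c_m|=\beta_m\frac{|c_m|}{b_m}\frac{\tau_m}{\sigma_m}\leq\frac1\kappa.
$$
For $2\leq j\leq r+1$, we have
$$
\|D^j\check F_m\|\leq\frac{\sigma_{m+1}}{\tau_m^j}\|D^jF\|
\leq\frac{\alpha_m}{a_m}\frac{\sigma_m}{\tau_m^2}\|D^jF\|
\leq\frac{\alpha_m}\kappa\|D^jF\|.
$$
So on $\B(4)$, the $C^{r+1}$-norm of $\check F_m-\Lambda_m$ is at most a uniform multiple of $1/\kappa$. Put
$$
G_m:=\Lambda_m+\chi(x/2)\chi(y/2)\,(\check F_m-\Lambda_m)
\quad\text{for}\quad -M\leq m<N,
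$$
and $G_m:=\Lambda_m$ for all other $m$. For a large uniform $\kappa$, condition \eqref{almost} holds with $\delta$ as small as we wish. Proposition~\ref{normal} then gives maps $H_m$ and $F_m$ that satisfy i)--iii) and
$$
\B(1/2)\subset H_m(\B(1))\subset\B(2).
$$

Define $\cU_m:=Z_m^{-1}\circ H_m(\B(1))$ and $\Phi_m:=H_m^{-1}\circ Z_m$. Since $G_m=\check F_m$ on $\B(2)$,
$$
F\circ\Phi_m^{-1}=Z_{m+1}^{-1}\circ H_{m+1}\circ F_m
\quad\text{on}\quad\B(1).
$$
As $H_{m+1}$ is injective on $S_1$, this is the asserted conjugacy. The remaining claims follow from the properties of $H_m$ and from \eqref{scales}, because $\|DZ_m\|=\sigma_m$ and $\|DZ_m^{-1}\|=\tau_m^{-1}$.
\end{proof}

\begin{rem}
To recover the formulation in \cite{CLPY}, take $\eta$ smaller than $\check\lambda:=\lambda^{1+\epsilon}(1-\lambda^\epsilon)$ and $\|DF\|_{C^r}/r!$, and restrict the charts to the smaller boxes used there. Our $K_m$ is at most a uniform multiple of $L^3\mathcal K_m$, where $\mathcal K_m$ is the constant of that paper. For $e_m:=yk_m$, property iii) gives
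$$
|\partial_x^se_m(x,y)|\leq\|DF\|_{C^r}|y|\quad\text{for}\quad1\leq s\leq r.
$$
We also have $|e_m(x,y)|\leq(\beta_m+\eta)|y|$ and $\|DF_m\|_{C^{r-1}}<\alpha_m+\eta$. By i), these two bounds are optimal up to $\eta$. The dependence of $C$ on $r$, $d$ and the multipliers is left implicit in \cite{CLPY}.
\end{rem}

Let $W^v_{\loc}(p_m)$ and $W^h_{\loc}(p_m)$ be the preimages under $\Phi_m$ of the vertical and horizontal axes. They are respectively tangent and transverse to $E_{p_m}$. By \eqref{bounds}, $\Phi_m^{-1}$ parameterizes them with speed at least $(CK_m)^{-1}$, and with bounded derivatives up to order $r+1$ and $r$ respectively. Hence the derivatives of their arc-length parameterizations, up to the same orders, are bounded in terms of $C$ and $K_m$. This is the bounded geometry asserted in the introduction.

\subsection{Stable manifolds}

For $N=\infty$, define
$$
W^{ss}(p_0):=\Big\{q\in\Omega\;\Big|\;\limsup_{n\to\infty}\|F^n(q)-p_n\|^{1/n}\leq\lambda^{1-\epsilon}\Big\}.
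$$
Unlike \cite{CLPY}, we allow equality, since \eqref{reg} allows contraction at exactly this rate.

\begin{thm}[Strong stable manifold]\label{stable}
Assume \eqref{hyp}, $\lambda^{1-5\epsilon}<\rho^{8\epsilon}$, $\rho^{1-\epsilon}<\lambda^{2\epsilon}$ and $N=\infty$. If $\eta$ is small in terms of $\lambda,\rho,\epsilon$, then
$$
W^{ss}(p_0)=\bigcup_{n\geq0}F^{-n}(W^v_{\loc}(p_n)).
$$
The union is increasing, so $W^{ss}(p_0)$ is an immersed $C^{r+1}$-manifold.
\end{thm}

\begin{proof}
The assumptions give $\nu:=\lambda^{1-3\epsilon}\rho^{-4\epsilon}<\min\{1,\alpha_0\}$. Take $\eta<\min\{1-\beta_0,\alpha_0-\nu\}$, and write $(x_n,y_n):=\Phi_n(F^n(q))$ when this is defined.

If $x_n=0$, then $x_{n+1}=0$ and $|y_{n+1}|\leq(\beta_0+\eta|y_n|)|y_n|$. So along such an orbit $\sum|y_n|<\infty$, and hence $|y_n|=O(\beta_0^n)$. By \eqref{bounds},
$$
\|F^n(q)-p_n\|=O(\rho^{2\epsilon n}\beta_0^n)=O(\lambda^{(1-\epsilon)n}).
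$$

Conversely, let $q\in W^{ss}(p_0)$. Then $\limsup(K_n\|F^n(q)-p_n\|)^{1/n}\leq\nu$. So $F^n(q)\in\cU_n$ for large $n$, and $\limsup|x_n|^{1/n}\leq\nu$. Since $|x_{n+1}|\geq(\alpha_0-\eta)|x_n|$, we must have $x_n=0$ for large $n$.
\end{proof}

\subsection{Center manifolds}

Let $\rho=\lambda$ and $M=\infty$. Consider a $C^r$-arc $\Gamma$ parameterized by arc length, with $\Gamma(0)=p_0$. We call it a {\it center curve} if for some $A\geq1$ and all $n\geq0$, the point $F^{-n}(\Gamma(t))$ exists and satisfies
$$
\|F^{-n}(\Gamma(t))-p_{-n}\|\leq A\lambda^{-5\epsilon n}|t|
\quad\text{whenever}\quad|t|\leq A^{-1}\lambda^{11\epsilon n}.
$$
This is the class in which we prove uniqueness of the jet. We do not use or reprove the different tangency criterion in \cite[Theorem 6.16]{CLPY}.

\begin{thm}[Jets of center curves]\label{center}
Assume $\epsilon<1/(11r+2)$. If $\eta$ is small in terms of $\lambda,\epsilon$, then $W^h_{\loc}(p_0)$ is a center curve, and every center curve has the same $r$-jet at $p_0$.
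\end{thm}

\begin{proof}
For $\rho=\lambda$, condition \eqref{hyp} reads $\epsilon<1/(4r-1)$, so Theorem~\ref{main} applies. We have $\alpha_{-1}=\lambda^{4\epsilon}$, $\beta_{-1}=\lambda^{1+3\epsilon}$ and $K_{-n}=K_0\lambda^{-6\epsilon n}$. Choose $\eta$ such that $\alpha_{-1}-\eta\geq\lambda^{5\epsilon}$ and $\beta_{-1}+\eta\leq\lambda$.

If $|x|<\lambda^{5\epsilon n}$, the first $n$ preimages of $(x,0)$ lie on the horizontal axis of $\B(1)$, within $\lambda^{-5\epsilon n}|x|$ of the origin. By \eqref{bounds}, $W^h_{\loc}(p_0)$ is a center curve.

Let $\Gamma$ be any center curve, and write $(x(t),y(t)):=\Phi_0(\Gamma(t))$. There is $c>0$ such that $|t|\leq c\lambda^{11\epsilon n}$ implies $F^{-i}(\Gamma(t))\in\cU_{-i}$ for $0\leq i\leq n$. Then $|y(t)|\leq\lambda^n$ by Theorem~\ref{main} iii). Taking the largest such $n$, we get $y(t)=O(|t|^{1/(11\epsilon)})=o(|t|^r)$.
\end{proof}

\appendix

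\section{The Hypothesis and the Constants}\label{app}

This appendix justifies Remark~\ref{printed}. It is not used in the proofs above.

\subsection{Small marginal exponents}

Write $\lambda=\rho^t$. Each of \eqref{hyp} and \eqref{old} is a pair of linear inequalities in $t$. The first inequality of \eqref{old} implies the first of \eqref{hyp} if
$$
(r-1)\big(r+1-\epsilon(r+3)\big)\leq r\big(r-\epsilon(3r-2)\big),
$$
that is, if $\epsilon(2r^2-4r+3)\leq1$. The second implies the second if
$$
r\big(r+\epsilon(2-r)\big)\geq(r+1)\big(r-1+\epsilon(3r-1)\big),
$$
that is, if $\epsilon(4r^2-1)\leq1$. The latter condition is the stronger one.

\subsection{The constants}

Let $F(z)=z/4$, $p_0=0$ and $\lambda=\rho=1/2$, with $\epsilon$ small. Then $\alpha_0>\beta_0>1/4=\|DF\|_{C^r}$, which proves c). Next, \eqref{reg} holds with $M=N=n$ and $L=2^n$. Since $\alpha_{-n}\cdots\alpha_{n-1}=1$, any charts with $D_0F_m=\Lambda_m$ satisfy
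$$
\|D\Phi_n\|\,\|D\Phi_{-n}^{-1}\|\geq4^{2n}=L^4.
$$
The printed bounds would make this product $O(L^{3+6\epsilon})$. This proves b).

\subsection{Insufficiency of the printed hypothesis}

Take $r$ large, $\epsilon=1/(2r)$, $\rho=1/2$ and $\lambda=\rho^{1-\epsilon}$. Then \eqref{old} reads
$$
r(1-\epsilon^2)<r+1-\epsilon(r+3)\qand(r+1)(1-\epsilon)^2>r+\epsilon(2-r),
$$
which holds for $r\geq4$. Put $b:=\lambda^{1-\epsilon}$, $a:=b/\rho^{1+\epsilon}$ and $\theta:=\rho^{4\epsilon}\lambda^{2\epsilon}$. Then $a^{r-1}b>1$ and $\theta^{-r}\leq8$. As $r\to\infty$, we have $a,\theta,\alpha_0\to1$, $b\to1/2$ and $\check\lambda\to0$.

Let $f$ be a smooth diffeomorphism of $\R$ with $f(x)=ax$ on $[-1,1]$ and $f([-3,3])\subset(-3,3)$. Let $\phi$ be a smooth function supported within $1/(4r)$ of $1$, with $\phi(1)=1$. For small $y_0>0$ and large $j$, set $w:=b^jy_0$ and define on $\B(3)$
$$
F(x,y):=\big(f(x+h(x,y)),\,by\big),\qquad h(x,y):=w^{r+1}\phi(x/w)\phi(y/w).
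$$
The norms $\|DF\|_{C^r}$ and $\|DF^{-1}\|$ are bounded independently of $y_0$ and $j$. The origin is $(0,\infty)$-times regular along the vertical direction, with $L=1$.

Suppose that charts as in \cite[Theorem 6.1]{CLPY} exist, with a constant independent of $y_0$ and $j$. Thus $\Phi_m$ maps onto a box of size comparable to $\theta^m$, and
$$
\|D\Phi_m^{-1}\|_{C^{r-1}}\leq C,\qquad \|D\Phi_m\|\leq C\theta^{-m},\qquad |f_m'-\alpha_0|<\check\lambda.
$$
Let $X_m$ be the first component of $\Phi_m$. For some $c>0$, the second component of $\partial_y\Phi_m^{-1}$ has modulus at least $c\theta^m$ on $\B(c\theta^m)$. The image of this box contains a disk $\Delta_m$ about $0$ of radius comparable to $\theta^{2m}$. Inverting that component along vertical lines, we see that each level set of $X_m|_{\Delta_m}$ lies in a graph $x=\ell(y)$ over an interval, with
\begin{equation}\label{leaf}
|\ell^{(r)}|\leq C\theta^{-2rm}.
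\end{equation}

Fix $y_0$ small. From now on, constants may depend on $y_0$ but not on $j$. For $|y|\leq2y_0$, the orbit of $(0,y)$ stays in the disks $\Delta_m$, and $|X_m|\leq C(b/\theta)^m$ along it. Since $\alpha_0-\check\lambda>b/\theta$, this forces $X_0(0,y)=0$. Put $y_i:=(1+i/(2r))y_0$ for $0\leq i\leq r$. The implicit function theorem gives functions $\gamma_i$, defined on a fixed neighborhood of $0$ and bounded in $C^r$, with
$$
X_0(\gamma_i(x),y_i)=X_0(x,y_0),\qquad\gamma_i(0)=0,\qquad\gamma_0(x)=x.
$$

Let $0\leq x\leq a^{-j}w$. Up to time $2j$, the orbits of the points $(\gamma_i(x),y_i)$ have first coordinates $O((ab)^j)$, so they stay in the disks $\Delta_m$. At time $2j$ they therefore lie on one graph satisfying \eqref{leaf}, at the equally spaced heights $b^{2j}y_i$. Only the orbit with $i=0$ can meet the support of $h$, and only at time $j$. Taking the $r$th finite difference of $\ell$ and dividing by $a^{2j}>1$, we obtain
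$$
\Big|a^{-j}w^{r+1}\phi(a^jx/w)+\sum_{i=0}^r(-1)^i\binom ri\gamma_i(x)\Big|\leq C(b\theta^{-2})^{2rj}.
$$
Now take the $r$th finite difference in $x$ at the points $(i/r)a^{-j}w$, $0\leq i\leq r$. The term with $\phi$ vanishes at all of them but the last. Hence
$$
a^{-j}w^{r+1}\leq C(a^{-j}w)^r+C(b\theta^{-2})^{2rj},
$$
which gives
$$
1\leq C(a^{r-1}b)^{-j}+C(ab^{r-1}\theta^{-4r})^j.
$$
For large $r$, both terms tend to $0$ as $j\to\infty$. This contradiction completes the proof of a).

\begin{thebibliography}{CLPY2}

\bibitem[BR]{BR} P. Berger, B. Reinke, \emph{Parametric linearization of skew products}, arXiv:2210.05256.

\bibitem[CFL]{CFL} X. Cabr\'e, E. Fontich, R. de la Llave, \emph{The parameterization method for invariant manifolds III: overview and applications}, J. Differential Equations 218 (2005), 444--515.

\bibitem[CLPY]{CLPY} S. Crovisier, M. Lyubich, E. Pujals, J. Yang, \emph{Quantitative estimates on invariant manifolds for surface diffeomorphisms}, arXiv:2411.13286 (November 2024).

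\bibitem[CLPY2]{CLPY2} S. Crovisier, M. Lyubich, E. Pujals, J. Yang, \emph{A priori bounds for H\'enon-like renormalization}, arXiv:2411.13624.

\bibitem[CP]{CP} S. Crovisier, E. Pujals, \emph{Strongly dissipative surface diffeomorphisms}, Comment. Math. Helv. 93 (2018), 377--400.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[HL]{HL} M. Holland, S. Luzzatto, \emph{Stable manifolds under very weak hyperbolicity conditions}, J. Differential Equations 221 (2006), 444--469.

\bibitem[Pe]{Pe} Ya. Pesin, \emph{Families of invariant manifolds corresponding to nonzero characteristic exponents}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1332--1379.

\bibitem[Sh]{Sh} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\bibitem[St]{St} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

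\bibitem[T]{T} M. Tsujii, \emph{Non-stationary normal coordinates on neighborhoods of Pesin stable manifolds}, arXiv:2602.05188.

\bibitem[Y]{Y} J. Yang, \emph{On regular H\'enon-like renormalization}, arXiv:2411.08317.

\end{thebibliography}

\end{document}
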